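# Gradient descent on Riemannian manifolds needs no curvature bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a geodesically convex, $L$-smooth function on an arbitrary complete Riemannian manifold, and let $R$ be the distance from the starting point to a minimizer. We prove that gradient descent with step $1/L$ stays within distance $2R$ of that minimizer, satisfies $f(x_k)-\min f\le 2LR^2/k$, and converges. No curvature bound is assumed. This answers an open problem of Martínez-Rubio, Roux and Pokutta. The proof adapts the gradient-difference estimate that Bello Cruz and Nghia used to remove Lipschitz assumptions in Hilbert space. On Hadamard manifolds we also give linesearches for the cases where $L$ is unknown or does not exist. Finally, we show that the distance to the minimizer can increase, so the radius $2R$ cannot be replaced by $R$.

## 1. The problem and previous results

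Throughout, $M$ is a connected, complete, finite-dimensional Riemannian manifold with distance $d$ and open balls $B(z,\rho)$. For open $U\subseteq M$, write $f\in\mathcal F_L(U)$ if $f$ is $C^1$ on $U$ and every geodesic $\gamma:[0,1]\to U$ satisfies

$$0\le f(\gamma(1))-f(\gamma(0))-\langle\nabla f(\gamma(0)),\dot\gamma(0)\rangle\le \tfrac L2\|\dot\gamma(0)\|^2. \tag{1}$$

For $C^2$ functions this means $0\preceq\operatorname{Hess}f\preceq L$. Riemannian gradient descent (RGD) is the iteration

$$x_{k+1}=\operatorname{Exp}_{x_k}(-\eta g_k),\qquad g_k=\nabla f(x_k).$$

Let $x^*$ be a minimizer, and put $R=d(x_0,x^*)$ and $N=LR^2/\varepsilon$. In Euclidean space, gradient descent reaches accuracy $\varepsilon$ in $O(N)$ steps and stays within distance $R$ of $x^*$.

**Rates.** The Euclidean rate is known under nonnegative curvature [3] and in hyperbolic space [12]. On general manifolds, the analysis initiated by Zhang and Sra [16] assumes that the sectional curvature is at least $-\kappa$. It pays factors such as

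$$\zeta=R\sqrt\kappa\,\coth(R\sqrt\kappa)\asymp 1+R\sqrt\kappa .$$

The best general bounds for unaccelerated methods that also prove where the iterates lie are those of Martínez-Rubio, Roux and Pokutta [12], listed in the first four rows below.

| Method | Gradient calls | Distance to $x^*$ | Needs, besides $L$ |
|---|---|---|---|
| RGD, $\eta=1/L$ | $O(\zeta^2N)$ | $O(\zeta R)$ | nothing |
| RGD, $\eta\asymp1/(\zeta L)$ | $O(\zeta N)$ | $O(R)$ | $R,\kappa$ |
| Regularized RGD (Hadamard) | $\tilde O(\zeta^2+N)$ | $O(\zeta R)$ | $R,\kappa,\varepsilon$ |
| Inexact proximal point (Hadamard) | $\tilde O(N)$ | $O(R)$ | $R,\kappa$, possibly hard subproblems |
| **RGD, $\eta=1/L$ (this paper)** | $\lceil 2N\rceil$ | $2R$ | nothing |

They ask whether one efficient algorithm can have both the best of these rates and the best iterate bound: "Finding an efficient method achieving the best of all worlds is a fundamental open problem" [12, §1].

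Other curvature-free rates change the algorithm or the function class. They concern a regularized constrained method [4, §3], strongly convex objectives or implicit steps [13], or horospherically convex functions [5]. The known rate $O(LR_{\max}^2/k)$ for RGD, with $R_{\max}=\sup_k d(x_k,x^*)$, leaves $R_{\max}$ uncontrolled; see [12, §3]. The recent unified analysis [17] still assumes bounded curvature and bounded iterates.

**Convergence of the iterates.** This is known under nonnegative curvature [6] and under a lower curvature bound [7]. Without a curvature bound, it is known if one assumes that the sequence has a cluster point [11].

## 2. Results

**Theorem 1.** Let $R=d(x_0,x^*)>0$, $f\in\mathcal F_L(B(x^*,2R))$, $\nabla f(x^*)=0$ and $0<\eta\le1/L$. Then RGD stays in $B(x^*,2R)$, and for all $k$,

$$d(x_k,x^*)^2+2k\eta\,\big(f(x_k)-f(x^*)\big)+(k\eta)^2\|g_k\|^2\le4R^2. \tag{2}$$

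In particular, for $\eta=1/L$,

$$f(x_k)-f(x^*)\le\frac{2LR^2}{k},\qquad \|g_k\|\le\frac{2LR}{k}.$$

The iterates converge to a minimizer of $f$ in the ball, and both $f(x_k)-f(x^*)$ and $\|g_k\|$ are $o(1/k)$. If $f$ is also $\mu$-strongly convex on the ball, then $f(x_k)-f(x^*)\le(1-\mu\eta)^k(f(x_0)-f(x^*))$.

Thus plain RGD solves the problem of [12]. The curvature may have both signs and be unbounded, and geodesics need not be unique. The linear rate is classical; what is new there is that $L$ and $\mu$ are needed only on $B(x^*,2R)$.

Among curvature-free guarantees, the rate is optimal up to logarithms. Criscitiello and Boumal [4, §3] prove the following on the hyperbolic plane, for $R\ge64$ and $\zeta=R\coth R$. For every deterministic first-order method there is an $L$-smooth convex function, with a minimizer within distance $R$ of the reference point, on which the first $\lfloor\zeta/(50\log(64\zeta))\rfloor$ queries have error at least $2^{-19}LR^2/(\zeta\log^2\zeta)$. Taking $\zeta\asymp k\log k$ gives the lower bound $\Omega(LR^2/(k\log^3k))$.

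**Theorem 2.** Let $f\in\mathcal F_L(M)$.

(a) If $0<\eta\le1/L$, then for every $z\in M$ and $k\ge1$,
$$f(x_k)-f(z)\le\frac{7\,d(x_0,z)^2}{2k\eta}.$$
No minimizer need exist.

(b) If $1/L<\eta<2/L$ and $x^*$ is a minimizer, then (2) holds with right side $100R^2/(2-\eta L)^2$, and the iterates converge to a minimizer.

We next consider variable steps $x_{k+1}=\operatorname{Exp}_{x_k}(-\alpha_kg_k)$, and put $t_k=\sum_{i<k}\alpha_i$. For a trial step $\alpha$, let $G_k(\alpha)$ be the gradient at $\operatorname{Exp}_{x_k}(-\alpha g_k)$, parallel transported back to $x_k$ along the step. Define the *gradient defect*

$$e_k(\alpha)=g_k-G_k(\alpha).$$

Fix $\sigma>0$.

* **Rule A.** Start from $\alpha=\alpha_{k-1}$, with $\alpha_{-1}=\sigma$. Halve $\alpha$ until $3\|e_k(\alpha)\|^2\le\langle g_k,e_k(\alpha)\rangle$.
* **Rule B.** Start from $\alpha=\sigma$. Halve $\alpha$ until $\|e_k(\alpha)\|\le\delta_k\|g_k\|$, where $\delta_0=\frac13$ and $\delta_k=\frac{1}{3(1+\log(t_k/t_1))}$ for $k\ge1$.

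**Theorem 3.** Let $M$ be a Hadamard manifold, with curvature possibly unbounded below. Let $f:M\to\mathbb R$ be convex and $C^1$.

(A) Suppose $x^*$ is a minimizer and $f\in\mathcal F_L(B(x^*,2R))$. Then Rule A rejects at most $\max\{0,\log_2(6\sigma L)\}$ trials in the whole run. Its iterates converge to a minimizer and satisfy
$$d(x_k,x^*)\le\sqrt2R,\qquad f(x_k)-f(x^*)\le\max\{\sigma^{-1},6L\}\,\frac{R^2}{k}.$$

(B) With no further assumption, Rule B is well defined and $f(x_k)\to\inf f$. If a minimizer $x^*$ exists, the iterates converge to a minimizer and
$$d(x_k,x^*)^2+2t_k\big(f(x_k)-f(x^*)\big)\le\tfrac32R^2.$$
Otherwise $d(x_k,x_0)\to\infty$.

In the experiments of [12], the distance to the minimizer decreases monotonically. This fails in general.

**Theorem 4.** For every $h\in(0,1]$ there are a Hadamard surface $M$, a function $f\in\mathcal F_L(M)$ with a unique minimizer $x^*$, and a point $x_0$, such that RGD with $\eta=h/L$ has $d(x_1,x^*)>d(x_0,x^*)$.

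### The idea and its sources

Bello Cruz and Nghia [2] analyse the forward–backward method without a Lipschitz constant. They use the test $\alpha\|\nabla f(x^+)-\nabla f(x)\|\le\delta\|x^+-x\|$, which goes back to Tseng [15]. In our notation it reads $\|e_k\|\le\delta\|g_k\|$. Their key step is to apply convexity at the *new* point and pay for the switch with the gradient defect.

We use the same step to remove curvature. Motion along the current negative gradient never increases the distance to a minimizer, on any manifold. So the only error in an explicit step is the gradient defect. We absorb it using the decrease of the gradient norm.

The potential in (2) is classical for gradient flows [1], and similar potentials are used for Euclidean gradient descent [14]. Monotonicity of the gradient norm under RGD on Hadamard manifolds appears in Hirai and Sakabe [8]. The $o(1/k)$ argument and the use of rejected trial steps follow [2].

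## 3. The gradient along a geodesic

**Lemma 5.** Let $f\in\mathcal F_L(U)$, and let $\gamma:[0,T]\to U$ be a geodesic with $\dot\gamma(0)=v$. Let $G(s)$ be $\nabla f(\gamma(s))$ transported back to $\gamma(0)$ along $\gamma$. Then, for $s<s'$,

$$\|G(s')-G(s)\|^2\le L(s'-s)\,\langle G(s')-G(s),v\rangle. \tag{3}$$

Consequently $G$ is $L\|v\|$-Lipschitz, and $\|G'\|^2\le L\langle G',v\rangle$ almost everywhere.

*Proof.* Suppose first that $f$ is $C^2$. Then $G'(s)=H_sv$, where $H_s$ is the transported Hessian. It is symmetric and $0\preceq H_s\preceq L$. Hence $G'(s)$ lies in the closed ball $\{y:\|y\|^2\le L\langle y,v\rangle\}$. So does its average over $[s,s']$, and this is (3).

For general $f$, work in a small coordinate neighbourhood. The short geodesic from $x$ to $y$ has initial velocity $y-x+O(|y-x|^2)$. So (1) gives

$$|f(y)-f(x)-Df(x)(y-x)|\le C|y-x|^2.$$

Apply this to the pairs $(x,y)$, $(y,w)$ and $(x,w)$, where $|w-y|=|y-x|$. We obtain $|(Df(y)-Df(x))(w-y)|\le6C|y-x|^2$. Thus $\nabla f$ is locally Lipschitz.

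By Rademacher's theorem, $f$ is twice differentiable outside a null set $Z\subset U$. There its Hessian is symmetric, and lies between $0$ and $L$ by (1).

The time-$s$ geodesic flow is a diffeomorphism of $TM$, so $\{w\in TM:\operatorname{Exp}(sw)\in Z\}$ is null for each $s$. By Fubini's theorem, almost every geodesic meets $Z$ only at a null set of times. The first paragraph applies to such geodesics, because $G$ is Lipschitz. Both sides of (3) are continuous in the initial point and velocity, so (3) holds for all geodesics in $U$. ∎

## 4. Constant steps

Fix $z\in M$, a ball $U=B(z,\rho)$ with $\rho\in(0,\infty]$, and $f\in\mathcal F_L(U)$. Put $h=\eta L$ and $t_k=k\eta$. Join the iterates by the continuous curve

$$c(t)=\operatorname{Exp}_{x_k}\big(-(t-t_k)g_k\big),\qquad t_k\le t<t_{k+1}.$$

We consider $c$ as long as it stays in $U$. On step $k$, let $G(t)$ be $\nabla f(c(t))$ transported back to $x_k$, and define

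$$e(t)=g_k-G(t),\qquad \phi(t)=\langle g_k,G(t)\rangle,$$
$$r(t)=d(c(t),z),\qquad \Delta(t)=f(c(t))-f(z).$$

These functions are Lipschitz on each step. Differential inequalities below hold almost everywhere. We have $\Delta'=-\phi$, $e(t_k)=0$ and $\phi(t_k)=\|g_k\|^2$. Lemma 5 with $v=-g_k$ gives

$$\|e\|^2\le L(t-t_k)\langle g_k,e\rangle,\qquad \|e'\|^2\le-L\phi'. \tag{4}$$

Since $\|G\|^2=\phi-\langle g_k,e\rangle+\|e\|^2$, it follows that

$$\langle g_k,e\rangle\ge0,\qquad \|G\|^2\le\phi+(h-1)\langle g_k,e\rangle. \tag{5}$$

The next lemma takes the place of the curvature-dependent law of cosines.

**Lemma 6.** $(r^2)'\le-2\Delta+2r\|e\|$.

*Proof.* Fix a time $t$ in the interior of a step at which $r^2$ is differentiable. Let $\gamma:[0,1]\to M$ be a minimizing geodesic from $c(t)$ to $z$. It lies in $U$, and $w=\dot\gamma(0)$ has norm $r(t)$.

Choose a smooth variation $\gamma_\tau$ of $\gamma$ with endpoints $c(t+\tau)$ and $z$. Then $r(t+\tau)^2\le\int_0^1\|\dot\gamma_\tau\|^2$, with equality at $\tau=0$. The first variation formula gives $(r^2)'(t)\le-2\langle\dot c(t),w\rangle$.

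Let $P$ denote transport from $x_k$ to $c(t)$. Then $-\dot c(t)=Pg_k=\nabla f(c(t))+Pe(t)$. Convexity along $\gamma$ gives $\langle\nabla f(c(t)),w\rangle\le-\Delta(t)$. Finally, $\langle Pe,w\rangle\le r\|e\|$. ∎

**Lemma 7.** Let $E$ be Lipschitz on $[t_k,t_{k+1})$, or on an initial part of that interval. Suppose that $E\ge r^2$ and, for a constant $b>0$,

$$E'\le2r\|e\|-\frac bL\|e'\|^2.$$

Then $\sqrt{E(t)}\le\exp\!\big(\tfrac{h\eta^2}{6b}\big)\sqrt{E(t_k)}$ on that interval.

*Proof.* For $\epsilon>0$, set $V=\sqrt{E+\epsilon}$ and $W=V+(t_{k+1}-t)\|e\|$. Since $r\le V$,

$$V'\le\|e\|-\frac{b\|e'\|^2}{2LV}.$$

Therefore

$$W'\le(t_{k+1}-t)\|e'\|-\frac{b\|e'\|^2}{2LV}\le\frac{L(t_{k+1}-t)^2}{2b}\,V\le\frac{L(t_{k+1}-t)^2}{2b}\,W.$$

The last coefficient has integral $h\eta^2/(6b)$ over the step. Apply Grönwall's inequality, use $W(t_k)=V(t_k)$ and $V\le W$, and let $\epsilon\to0$. ∎

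**Proposition 8.** Let $h\le1$. Suppose $c(t)\in U$ and $\Delta(t)\ge0$ on $[0,T]$. Then, on $[0,T]$,

$$\sqrt{r^2+2t\Delta+t^2\|G\|^2}\le\exp\!\Big(\frac{\pi^2h}{36}\Big)\Big(r(0)+\frac{h\eta}2\|g_0\|\Big). \tag{6}$$

*Proof.* Let $E=r^2+2t\Delta+t^2\phi$. By (5),

$$E\ge r^2+2t\Delta+t^2\|G\|^2,$$

with equality at each $t_k$. The right side is continuous in $t$, since $\|G\|=\|\nabla f(c(t))\|$. So $E$ can only jump downward at the times $t_k$. Within a step, Lemma 6 and (4) give

$$E'\le(-2\Delta+2r\|e\|)+(2\Delta-2t\phi)+(2t\phi+t^2\phi')\le2r\|e\|-\frac{t^2}L\|e'\|^2.$$

On the first step, $\|e(t)\|\le Lt\|g_0\|$ by (4). Hence $(\sqrt{E+\epsilon})'\le Lt\|g_0\|$ for every $\epsilon>0$, and so $\sqrt E\le r(0)+h\eta\|g_0\|/2$ on that step.

On step $k\ge1$, apply Lemma 7 with $b=t_k^2$. It shows that $\sqrt E$ grows by a factor of at most $\exp(h/(6k^2))$. The product of these factors is $\exp(\pi^2h/36)$. ∎

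For $h\le1$ we also record two facts. First, $\Delta$ is nonincreasing, because $\phi\ge0$ by (5). Second, (1) gives

$$f(x_{k+1})\le f(x_k)-\tfrac\eta2\|g_k\|^2. \tag{7}$$

### Proof of Theorem 1

Take $z=x^*$ and $U=B(x^*,2R)$. Convexity along minimizing geodesics from $x^*$ gives $f\ge f(x^*)$ on $U$. Lemma 5 gives $\|g_0\|\le LR$. So the right side of (6) is at most

$$\tfrac32\exp(\pi^2/36)\,R<1.98R.$$

If $c$ reached distance $2R$ from $x^*$ at some first time, then (6) would give $r<1.98R$ at all earlier times. This contradicts continuity. Hence $c$ stays in $U$, and (6) at $t=t_k$ gives (2).

The iterates have a cluster point $\bar x$ with $d(\bar x,x^*)\le1.98R$. By (2), $\nabla f(\bar x)=0$ and $f(\bar x)=f(x^*)$. If some iterate equals $\bar x$, the sequence is constant from then on.

Otherwise, take any $K$ with $R_K:=d(x_K,\bar x)\le R/100$. Then $B(\bar x,2R_K)\subseteq U$, so (2) applies to the run starting at $x_K$, with $\bar x$ in place of $x^*$. In particular, $d(x_k,\bar x)\le2R_K$ for all $k\ge K$. Since $R_K$ can be arbitrarily small, $x_k\to\bar x$.

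For large $k$, the same restart at $K=\lfloor k/2\rfloor$ gives

$$f(x_k)-f(x^*)\le\frac{4R_K^2}{k\eta},\qquad \|g_k\|\le\frac{4R_K}{k\eta}.$$

Both bounds are $o(1/k)$.

Finally, strong convexity along a minimizing geodesic from $x_k$ to $x^*$ gives $\|g_k\|^2\ge2\mu(f(x_k)-f(x^*))$. Together with (7), this gives the linear rate. ∎

### Proof of Theorem 2

Take $U=M$.

(a) We may assume $f(x_k)>f(z)$. Then $\Delta\ge0$ on $[0,t_k]$. By (7) and convexity,

$$\tfrac\eta2\|g_0\|^2\le f(x_0)-f(x_1)\le f(x_0)-f(z)\le\|g_0\|\,r(0).$$

So $\eta\|g_0\|\le2r(0)$. Now (6) gives $2t_k\Delta(t_k)\le4\exp(\pi^2/18)\,r(0)^2\le7r(0)^2$.

(b) Here $1<h<2$. Take $z=x^*$, and set

$$m=\frac4{2-h},\qquad a(t)=t+m\eta,\qquad A_k=a(t_{k+1}).$$

On step $k$, define

$$E=r^2+2a\Delta+a^2\phi+(h-1)A_k^2\langle g_k,e\rangle.$$

By (5), $E\ge r^2+2a\Delta+a^2\|G\|^2$, with equality at each $t_k$. So again $E$ can only jump downward.

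We have $\langle g_k,e\rangle'=-\phi'$ and $(a/A_k)^2\ge1-2/m=h/2$. Lemma 6 and (4) therefore give

$$E'\le2r\|e\|+\big(a^2-(h-1)A_k^2\big)\phi'\le2r\|e\|-\frac{(1-h/2)A_k^2}{L}\|e'\|^2.$$

Apply Lemma 7 on every step $k\ge0$. The exponents sum to

$$\sum_{k\ge0}\frac{h}{3(2-h)(k+1+m)^2}\le\frac{h}{3(2-h)m}<\frac16.$$

Since $\Delta(0)\le LR^2/2$ and $\|g_0\|\le LR$, we have $\sqrt{E(0)}\le(1+mh)R\le8R/(2-h)$. The bound follows from $8\exp(1/6)<10$. Convergence follows by restarting, as in Theorem 1. ∎

## 5. Linesearches: proof of Theorem 3

Fix $z\in M$. Write

$$r_k=d(x_k,z),\qquad \Delta_k=f(x_k)-f(z),\qquad e_k=e_k(\alpha_k),\qquad G_k=g_k-e_k.$$

On a Hadamard manifold, every triple $x,y,z$ satisfies the comparison inequality [10]

$$d(x,z)^2\ge d(y,z)^2+d(x,y)^2-2\langle\operatorname{Exp}_y^{-1}x,\operatorname{Exp}_y^{-1}z\rangle.$$

Take $x=x_k$ and $y=x_{k+1}$. Then $\operatorname{Exp}_y^{-1}x=\alpha_k(g_{k+1}+Pe_k)$, where $P$ is transport along the step. Convexity at $x_{k+1}$ gives

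$$r_{k+1}^2\le r_k^2-\alpha_k^2\|g_k\|^2-2\alpha_k\Delta_{k+1}+2\alpha_kr_{k+1}\|e_k\|, \tag{8}$$

$$\Delta_{k+1}\le\Delta_k-\alpha_k\langle g_k,G_k\rangle. \tag{9}$$

Hence $D_k=r_k^2+2t_k\Delta_k$ satisfies

$$D_{k+1}-D_k\le2\alpha_kr_{k+1}\|e_k\|-\alpha_k^2\|g_k\|^2-2t_k\alpha_k\langle g_k,G_k\rangle. \tag{10}$$

We will use the inequality $\prod(1-\theta_k)\ge1-\sum\theta_k$ for $\theta_k\in[0,1]$.

### Part (A)

Take $z=x^*$ and $E_k=D_k+t_k^2\|g_k\|^2$. Consider an accepted step, and drop the index $k$ from $t,\alpha,g,G,e$. The test says that $p:=\langle G,e\rangle\ge2\|e\|^2$. Also,

$$\|g_{k+1}\|=\|G\|,\qquad \|g\|^2=\|G\|^2+2p+\|e\|^2,\qquad \langle g,G\rangle=\|G\|^2+p.$$

Substituting in (10) gives

$$\begin{aligned}
E_{k+1}-E_k&\le2\alpha r_{k+1}\|e\|-(t^2+\alpha^2)(2p+\|e\|^2)-2t\alpha p\\
&\le2\alpha r_{k+1}\|e\|-(5t^2+5\alpha^2+4t\alpha)\|e\|^2\\
&\le2\alpha r_{k+1}\|e\|-\tfrac72t_{k+1}^2\|e\|^2\\
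&\le\frac{2\alpha^2}{7t_{k+1}^2}\,r_{k+1}^2.
\end{aligned}$$

The steps are nonincreasing, so $t_{k+1}\ge(k+1)\alpha_k$. Thus $(1-\theta_k)E_{k+1}\le E_k$ with $\theta_k=2/(7(k+1)^2)$. Since $\sum\theta_k=\pi^2/21<1/2$, we get $E_k\le2R^2$ for as long as the method is defined.

In particular, $r_k\le\sqrt2R$, and $\|g_k\|\le Lr_k$ by Lemma 5. A trial geodesic with $\alpha\le1/(3L)$ therefore stays within distance $\frac43\sqrt2R<2R$ of $x^*$. It passes the test by Lemma 5. By induction, the method is well defined and $\alpha_k\ge\min\{\sigma,1/(6L)\}$. This gives the rate and the bound on rejected trials.

The derivation of $E_k\le2R^2$ used only convexity, the acceptance test and monotonicity of the steps. It can therefore be restarted at any index $K$, with a cluster point $\bar x$ as the minimizer. This gives $d(x_k,\bar x)\le\sqrt2\,d(x_K,\bar x)$ for $k\ge K$, so $x_k\to\bar x$.

### Part (B)

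If $g_k=0$, the first trial is accepted. Otherwise the linesearch stops because $e_k(\alpha)\to0$ as $\alpha\to0$. The test gives $\langle g_k,G_k\rangle\ge\frac23\|g_k\|^2$, so $f(x_k)$ is nonincreasing by (9).

Put $\theta_k=\alpha_k\delta_k^2/t_{k+1}$. For $k\ge1$, let $\lambda_k=1+\log(t_k/t_1)$. Then $\alpha_k/t_{k+1}\le\min\{1,\lambda_{k+1}-\lambda_k\}$ and $\lambda_k\ge1$, so

$$9\theta_k\le\frac{\min\{1,\lambda_{k+1}-\lambda_k\}}{\lambda_k^2}\le2\Big(\frac1{\lambda_k}-\frac1{\lambda_{k+1}}\Big).$$

Together with $\theta_0=1/9$, this gives $\sum_{k\ge0}\theta_k\le1/3$.

Now let $z$ be any point with $f(z)\le f(x_k)$ for all $k$. Put $w_k=\alpha_kt_{k+1}\|g_k\|^2$. Then $\alpha_k\|e_k\|\le\sqrt{\theta_kw_k}$, and (10) gives

$$D_{k+1}-D_k\le2r_{k+1}\sqrt{\theta_kw_k}-w_k.$$

The right side is at most $\theta_kr_{k+1}^2\le\theta_kD_{k+1}$. Hence $D_k\le\frac32r_0^2$, and the iterates are bounded.

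The right side is also at most $2\theta_kr_{k+1}^2-w_k/2$. Hence $\sum w_k<\infty$, and Cauchy–Schwarz gives

$$\sum_k\alpha_k\|e_k\|<\infty. \tag{11}$$

We claim that $\Delta_k\to0$. If $t_k\to\infty$, this follows from the bound on $D_k$. Otherwise $\alpha_k\to0$ and $\inf\delta_k>0$. For large $k$, the trial $2\alpha_k$ was rejected, so

$$\delta_k\|g_k\|<\|e_k(2\alpha_k)\|.$$

The norm of the defect is continuous in the base point and the trial step, and it vanishes at step zero. The iterates lie in a compact set, so the right side tends to zero. Thus $\|g_k\|\to0$ and $0\le\Delta_k\le r_k\|g_k\|\to0$, proving the claim.

The claim rules out any $z$ with $f(z)<\lim f(x_k)$. So $f(x_k)\to\inf f$, and every cluster point is a minimizer. If there is no minimizer, it follows that $d(x_k,x_0)\to\infty$.

If $x^*$ is a minimizer, taking $z=x^*$ gives the stated bound and the existence of a cluster point $\bar x$. Now take $z=\bar x$. By (8) and (11), the positive increments of $r_k^2$ are summable, so $r_k^2$ converges. Its limit is zero. ∎

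## 6. The distance can increase: proof of Theorem 4

We start with a Euclidean step that barely changes the distance to a faraway minimizer. We then add negative curvature that lengthens only the route from $x_1$.

**The function.** Use coordinates $(a,b)$ on $\mathbb R^2$. Let $n$ be a smooth convex function equal to $\sqrt{a^2+b^2}$ outside the unit disc, and put

$$u=n-a-b+1.$$

Let $\psi$ be the smooth function that vanishes on $(-\infty,0]$ and has $\psi'(s)=\exp(1-1/s)$ for $s>0$. Then $\psi'$ and $\psi''$ are bounded and nonnegative, $\psi'(1)=1$, and $\psi''\ge\psi'$ on $(-\infty,1]$.

The function $f_0=\psi\circ u\ge0$ is Euclidean convex, with Hessian bounded by some $L_0$. For $a,b\ge2$ we have $u<0$, so $f_0$ vanishes near such points. Set $L=L_0+1$ and $\eta=h/L\le1$.

**The metric.** Let $\chi$ be smooth and convex with bounded second derivative, zero on $(-\infty,\eta/2]$ and positive elsewhere. Let $\beta$ be smooth, positive on $(3,4)$ and zero elsewhere. For $\epsilon>0$, consider the metric

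$$da^2+J^2db^2,\qquad J=1+\epsilon\chi(a)\beta(b).$$

It dominates the Euclidean metric, so it is complete. Its curvature $-J_{aa}/J$ is bounded and nonpositive. It therefore defines a Hadamard surface $M$.

The Riemannian Hessian of $f_0$ differs from the Euclidean one only on the compact set $Q=[\eta/2,2]\times[3,4]$. On $Q$ we have $u\le1$.

The Euclidean form $\operatorname{Hess}u+du\otimes du$ is positive definite on $Q$. Indeed, the kernel of $\operatorname{Hess}u$ is spanned by the radial vector $(a,b)$, and $du$ takes the value $n-a-b<0$ on that vector. For small $\epsilon$, positive definiteness persists for the Riemannian Hessian. Hence, on $Q$,

$$\operatorname{Hess}f_0=\psi'(u)\operatorname{Hess}u+\psi''(u)\,du\otimes du\succeq\psi'(u)\big(\operatorname{Hess}u+du\otimes du\big)\succeq0.$$

For small $\epsilon$ we also have $\operatorname{Hess}f_0\preceq L_0+\frac12$ on $M$. Fix such an $\epsilon$.

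**The step.** Take $x_0=(0,2)$. Then $\nabla f_0(x_0)=(-1,0)$. The metric is Euclidean near the line $b=2$, so $x_1=(\eta,2)$.

For $Y>4$, the point $x^*=(2,Y)$ minimizes $f_0$. The broken line through $(0,4)$ gives

$$d(x_0,x^*)\le2+\sqrt{4+(Y-4)^2}=Y-2+o(1)\qquad(Y\to\infty).$$

Let $\ell$ be the distance from $x_1$ to the line $b=4$. This distance is attained and is at least $2$. A connecting curve of length $2$ would have to be the vertical segment, but $J>1$ on part of that segment. So $\ell>2$. For large $Y$,

$$d(x_1,x^*)\ge\ell+Y-4>d(x_0,x^*).$$

**Uniqueness.** Fix such a $Y$, and let $f=f_0+\mu\sqrt{1+d(\cdot,x^*)^2}$. The added term is smooth and convex. Its Hessian is bounded by the Hessian comparison theorem [9], since the curvature is bounded. For small $\mu>0$, therefore, $f\in\mathcal F_L(M)$ and $x^*$ is its unique minimizer. The first iterate depends continuously on $\mu$, so the strict inequality persists. ∎

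## 7. Scope

For $\eta=1/L$, the best universal constant $C$ in $d(x_k,x^*)\le CR$ satisfies $1<C<1.98$; we do not determine it. In hyperbolic space, [12] obtains the constant $(1+\sqrt5)/2$, which is smaller than ours. Accelerated methods remain faster when $\zeta$ is small compared with $N$, but their bounds must depend on curvature [4]. We make no claim about constrained problems, the Armijo rule, or linesearches outside Hadamard manifolds.
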